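\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Cycl}{Cycl}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Finite Cyclicity of Canard Cycles\\ with Arbitrarily Many Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A canard cycle of a planar slow-fast system is a closed curve made of fast orbits and of attracting and repelling slow arcs.
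To a balanced canard cycle with $n$ layers we attach a multiplicity $m$, computed from slow divergence integrals.
If $m$ is finite, we prove that no smooth slow-fast perturbation produces more than $B(n,m)$ limit cycles from it, where $B$ is a computable function.
If $m$ is infinite and the cycle is a limit of periodic orbits, we prove that there is no bound.
This settles the finite cyclicity problem for multi-layer canard cycles in the smooth category.
In analytic families, we prove finite cyclicity of the classical canard cycles without head with no hypothesis on $m$.
\end{abstract}

{\small\textbf{2020 MSC:} 34E17 (primary); 34C07, 34E15, 03C64}

{\small\tableofcontents}

\section{Introduction}

This article is concerned with the limit cycles of a \emph{planar slow-fast system}
\begin{equation}\label{sf}
\dot x=f(x,y),\qquad \dot y=\e\, g(x,y),
\end{equation}
where $\e>0$ is small and the smooth functions $f,g$ may depend on $\e$ and on other parameters.
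As $\e\to0$, periodic orbits can collapse onto closed curves made of horizontal fast orbits and slow arcs of the curve $f=0$.
Such a curve is a \emph{canard cycle} if both attracting and repelling arcs occur.
Our problem is to decide when its \emph{cyclicity}, the number of limit cycles that can converge to it, is finite.

\paragraph{Motivation.}
Canards were discovered in \cite{BCDD}.
They are a rich source of limit cycles, and gave the first counterexample to the Lins Neto--de Melo--Pugh conjecture \cite{DPR}.
They are also among the degenerate limit periodic sets in Roussarie's programme for Hilbert's sixteenth problem \cite{Rou}.
We refer to \cite{DDR} for the general theory.

The difficulty of the problem grows with the number $n$ of \emph{layers}, the fast orbits that lead from a repelling arc to an attracting one.
For $n=1$, the cyclicity is bounded in terms of the order of vanishing of the slow divergence integral \cite{DR01,Dum}.
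The case $n=2$ is treated in \cite{DR07,MR}.
Dumortier and Roussarie \cite{DR08} introduced canard cycles with $n$ layers and related the generic ones to iterated translated power functions.
That model is obtained by rescaling, so it describes a window which shrinks to a point as $\e\to0$.
For $n=3$, Caubergh and Roussarie \cite{CR} proved that such a window contains at most five limit cycles.
As far as we know, no bound in a full neighbourhood of the cycle was available for general smooth systems with $n\geq3$, even in the generic case.

Two recent preprints address related questions.
The first \cite{OAI} gives an ineffective bound for the number of limit cycles of polynomial vector fields of a given degree.
The second \cite{Gul} deduces from it a bound for generic smooth families.
Neither statement covers smooth slow-fast systems, which have curves of equilibria at $\e=0$, and we use neither.

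\paragraph{Setting and Overview of Main Results.}
Let $\Gamma$ be a canard cycle along which the total slow divergence vanishes.
For this introduction, suppose that its contact points are jump points or turning points, of any order of contact.
Each layer determines a germ $\phi_i$ of a diffeomorphism of $(\R,0)$, which compares the slow divergence at the two ends of the nearby fast orbits.
For a set $A$ of layers, let $\phi_A$ be the composition of these germs in their order along $\Gamma$.
A sign condition singles out the \emph{admissible} sets $A$.
The \emph{multiplicity} $m$ of $\Gamma$ is the largest order of vanishing of $\phi_A-\mathrm{id}$ over all admissible $A$.
Precise definitions are given in Sections~\ref{sec:formal} and~\ref{sec:geom}.

\begin{thm}\label{intro1}
There is a computable function $B$ such that every $n$-layer canard cycle of multiplicity $m<\infty$ has cyclicity at most $B(n,m)$ in every smooth slow-fast family.
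In the generic case $m=1$, one can take $B(n,1)=2^{O(n^3)}$.
If $m=\infty$ and the cycle is a limit of periodic orbits, then its cyclicity under smooth slow-fast perturbations is infinite.
\end{thm}

This follows from Theorems~\ref{main} and~\ref{converse}, which allow arbitrary contact points.
In analytic families, the hypothesis on $m$ can be dropped in the most classical situation (Theorem~\ref{analytic}).

\begin{thm}\label{intro2}
A canard cycle without head has finite cyclicity in every real-analytic slow-fast family, even if its slow divergence integral vanishes identically.
\end{thm}

The corresponding local statement, about a slow-fast Hopf point itself, is due to Dumortier and Roussarie \cite{DR09}, combined with Huzak's normal form \cite{Huz}.
For polynomial families, Theorem~\ref{intro2} also follows from \cite{OAI}.

\paragraph{Discussion and method.}
We use the slow divergence integral as a coordinate, which reduces the problem to a cyclic system of exponential equations.
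The contact points enter this system only through constants, so we never need to blow them up.
The derivatives of the return map are then governed by a single vector field.
The main step is a lower bound for these derivatives by a fixed power of $\e$.
It lets us replace smooth functions by Taylor polynomials and apply Khovanskii's theory \cite{Kho}.

Several ingredients have precedents.
The nonresonance conditions that define $m=1$ are analogous to conditions of Mourtada for hyperbolic polycycles \cite{Mou}.
Cyclic systems and Khovanskii's method were applied to polycycles by Ilyashenko and Yakovenko \cite{IY}.
At $\e=0$, the homogeneous polynomials of Section~\ref{sec:formal} are essentially those used by Dukov \cite{Duk}.
The role of orientation in connecting successive layers is stressed in work announced in \cite{Dum26}.
Theorem~\ref{intro2} uses the Bautin ideal in the manner of \cite{Rou,DR09}.

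\section{Planar Slow-Fast Systems}

\paragraph{Background assumptions.}
On a domain in $\R^2$, fix a smooth function $F$ and smooth vector fields $Z,Q$, with $Z$ nowhere zero.
A \emph{perturbation} is a sequence of vector fields
\[
X_\nu=F_\nu Z_\nu+\e_\nu Q_\nu,\qquad \e_\nu\to0^+,\qquad (F_\nu,Z_\nu,Q_\nu)\to(F,Z,Q)\ \text{ in }C^\infty_{\rm loc}.
\]
We usually drop the index $\nu$, and the symbols $O$ and $o$ refer to $\nu\to\infty$.
In flow-box coordinates for $Z_\nu$, the field $X_\nu$ has the form \eqref{sf}.

On the critical set $C=\{F=0\}$, put $\lambda=ZF$.
A point of $C$ is \emph{attracting} if $\lambda<0$, \emph{repelling} if $\lambda>0$, and a \emph{contact point} if $\lambda=0$.
At a contact point, the linear part of $FZ$ is nilpotent.
Elsewhere, $C$ carries the slow flow $dy/d\tau=g$.

A \emph{slow arc} is a nonconstant trajectory of the slow flow, of finite duration and with a limit at each end.
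A \emph{fast orbit} is a nonconstant orbit of $FZ$ that converges at each end to a point of $C$.
A \emph{slow-fast cycle} $\Gamma$ is a simple closed curve made of finitely many coherently oriented slow arcs and fast orbits, together with their endpoints.

\begin{defn}\label{cycl}
Periodic orbits $\gamma_\nu$ of $X_\nu$ \emph{converge to $\Gamma$} if they do so in the Hausdorff metric and their periods are $O(1/\e)$.
The \emph{cyclicity} $\Cycl(\Gamma)$ is the supremum, over all perturbations, of the number of distinct limit cycles that converge to $\Gamma$.
\end{defn}

\paragraph{Examples.}
In the coordinates \eqref{sf}, we call a contact point a \emph{jump point} if $g\neq0$, and a \emph{turning point} if $g=0$ and $f_yg_x<0$.
We place no restriction on the order of contact.
The Hopf and jump breaking mechanisms of \cite{DR08,DDR} involve only such points.
For them, the condition on periods is redundant, as we prove in Appendix~\ref{app1}.

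\begin{lem}[\textbf{bounded slow period}]\label{period}
Suppose that every contact point on $\Gamma$ is a jump point or a turning point.
Then periodic orbits that tend to $\Gamma$ in the Hausdorff metric have period $O(1/\e)$.
\end{lem}

In this situation, $\Cycl(\Gamma)$ bounds the usual cyclicity of $\Gamma$ in every smooth slow-fast family.

We shall often use that a periodic orbit in the plane meets a connected transversal at most once.
Short transversals to $\Gamma$, taken of the form $y=\mathrm{const}$ on slow arcs, cut a thin neighbourhood of $\Gamma$ into cells.
An orbit converging to $\Gamma$ therefore passes through these cells once each, in their cyclic order.

\section{Formal Perturbation Theory}\label{sec:formal}

This section deals with the model equations at the level of jets.

\subsection{Cyclic Systems}

\begin{defn}\label{mult}
A \emph{layer datum} consists of germs $\phi_1,\dots,\phi_n$ of smooth diffeomorphisms of $(\R,0)$ and of signs $\sigma_i^\pm$ with $\sigma_i^-\sigma_i^+=\sgn\phi_i'(0)$.
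A \emph{link} of a nonempty set $A=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$ is a pair $(i,j)$ of consecutive elements of $A$.
The set $A$ is \emph{admissible} if $\sigma_i^+=\sigma_j^-$ for every link.
The \emph{multiplicity} of the datum is
\[
m=\max_{A\text{ admissible}}\ \ord_0(\phi_A-\mathrm{id})\in\{1,2,\dots,\infty\},
\qquad \phi_A=\phi_{i_k}\circ\dots\circ\phi_{i_1}.
\]
\end{defn}

If $A$ is admissible and $\phi_A'(0)=1$, then also $\sigma^+_{i_k}=\sigma^-_{i_1}$.
Hence $m$ is unchanged by cyclic relabelling.

A \emph{cyclic system} is a system of equations
\begin{equation}\label{cyclic}
e^{u_{i+1}/\e}=\alpha_i+c_i\,e^{\phi_i(u_i)/\e},\qquad c_i=\sigma_i^+\sigma_{i+1}^-,\qquad i\in\mathbb Z/n,
\end{equation}
with arbitrary real constants $\alpha_i$.
Here the $\phi_i$ may be small perturbations of the germs of a layer datum.
Put $L_i(h)=\exp\big(\phi_i(\e\log h)/\e\big)$, and define functions of $s$ by
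\[
h_1=s,\qquad h_{i+1}=\alpha_i+c_iL_i(h_i),\qquad P=h_{n+1},\qquad u_i=\e\log h_i,\qquad \rho_i=h_i'/h_i .
\]
The solutions of \eqref{cyclic} are the fixed points of $P$.
With $r_i=\phi_i'(u_i)$, we have
\begin{equation}\label{logder}
\log|h_{i+1}'|=\log|h_i'|+\frac{\phi_i(u_i)-u_i}{\e}+\log|r_i|,
\qquad \sgn h_i'=\sigma_1^-\sigma_i^- .
\end{equation}
So $\sigma_1^-\rho$ lies in the orthant $\mathcal O=\{\rho:\sigma_i^-\rho_i\geq0\text{ for all }i\}$.
We write $|\rho|=\sum|\rho_i|$.

Differentiating \eqref{logder} gives $h_i''/h_i'=\sum_{j<i}\beta_j\rho_j$, where $\beta_j=r_j-1+\e r_j'/r_j$ and $r_j'=dr_j/du_j$.
Thus $s\mapsto(u,\rho)$ is an integral curve of the vector field
\[
V=\sum_i\e\rho_i\,\partial_{u_i}+\sum_i\rho_i\Big(\sum_{j<i}\beta_j\rho_j-\rho_i\Big)\partial_{\rho_i},
\]
and
\begin{equation}\label{ell}
(P''/P')^{(k)}=V^k\ell,\qquad\text{where }\ \ell=\sum_j\beta_j\rho_j .
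\end{equation}
The constants $\alpha_i$ have disappeared.
The function $V^k\ell$ is a homogeneous polynomial of degree $k+1$ in $\rho$.
Its coefficients are polynomials in $\e$, the $1/r_i$, and the $r_i^{(l)}$ with $l\leq k+1$.

Each subspace $\{\rho_l=0\text{ for }l\notin A\}$ is invariant under $V$.
On it, attach to a link $(i,j)$ of $A$ the ratio $\kappa=\rho_j/(r_i\rho_i)$.
Then $V\kappa/\kappa=r_i\rho_i-\rho_j$, and so
\begin{equation}\label{kappa}
V(1-\kappa)=-\rho_j\,(1-\kappa),\qquad V(1-\kappa^{-1})=-r_i\rho_i\,(1-\kappa^{-1}).
\end{equation}
In particular, each condition $\kappa=1$ is invariant.
Put
\[
r_A=\prod_{i\in A}r_i,\qquad \partial_A=\sum_{j=1}^k r_{i_1}\cdots r_{i_{j-1}}\,\partial_{u_{i_j}} .
\]
Where $\kappa=1$ for all links of $A$, the field $V$ acts on functions of $u$ as $\e\rho_{i_1}\partial_A$, and
\begin{equation}\label{closed}
\ell=\rho_{i_1}\big(r_A-1+\e\,\partial_Ar_A/r_A\big).
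\end{equation}
For a layer datum, the value of $\partial_A^l(r_A-1)$ at $u=0$ is $(\phi_A-\mathrm{id})^{(l+1)}(0)$.

\subsection{A Lower Bound for the Nonlinearity}

\begin{prop}[\textbf{polynomial lower bound}]\label{lower}
For all $n,m\geq1$, there are integers $N\geq m$ and $M\geq1$ with the following property.
Let $\Lambda\geq1$, and suppose that at a point $u$ we have
\begin{equation}\label{hyp}
\sigma_i^-\sigma_i^+r_i\geq\Lambda^{-1},\qquad
\max_{l\leq N+1}|r_i^{(l)}|\leq\Lambda,\qquad
\max_{l<m}|\partial_A^l(r_A-1)|\geq\Lambda^{-1}
\end{equation}
for all $i$ and all admissible $A$.
If $0<\e<\e_0(n,m,\Lambda)$, then
\[
\max_{k\leq N}|V^k\ell(u,\rho)|\geq\e^M\qquad\text{for all $\rho\in\mathcal O$ with $|\rho|=1$.}
\]
\end{prop}

We use a theorem of Cluckers and Lipshitz \cite[\S3.3(6) and Theorem 3.4.3]{CL}.
Let $G$ be a divisible ordered abelian group.
Expand the Hahn field $\R((G))$ by all functions on cubes $[-1,1]^k$ of the form $\sum_gf_g(w)t^g$, where the $f_g$ are real polynomials and the support is well ordered.
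Their theorem says, in particular, that this structure is o-minimal.
Consequently, a continuous definable function on a nonempty closed and bounded definable set attains its maximum \cite[Chapter 6]{vdD}.

\begin{proof}
\textbf{Step 1: Passage to a Hahn field.}
Suppose that for each $j\geq m$ the statement fails for $N=M=j$, with some constant $\Lambda_j$.
Choose a counterexample with $\e\leq\min(1/j,\Lambda_j^{-j})$.
In a nonprincipal ultrapower of $\R$, these counterexamples define signs $\sigma_i^\pm$, an infinitesimal $\e$, a vector $\rho^0$, and values $r_{il}$ of the derivatives $r_i^{(l)}$.

The elements bounded by some power of $1/\e$, modulo those smaller than all powers of $\e$, form a real closed field (Robinson's asymptotic field).
It embeds as an ordered field in $\K=\R((G))$, where $G$ is its group of archimedean classes \cite{Kap}.
Every element of $\K$ is bounded by a power of $1/\e$, and $\K$ is complete for the real valuation
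\[
\val a=\sup\{q\in\mathbb Q:|a|\leq\e^q\}.
\]

We have $\val r_{il}\geq0$.
So the series $r_i(u_i)=\sum_lr_{il}u_i^l/l!$ converge on the set $\mathbb D$ where all $\val u_i>0$, and we use them to define $V$ and $\ell$ over $\K$.
By \eqref{hyp}, the following hold at $u=0$, and hence on all of $\mathbb D$:
\begin{equation}\label{hypK}
\val r_i=0,\qquad \sgn r_i=\sigma_i^-\sigma_i^+,\qquad \min_{l<m}\val\partial_A^l(r_A-1)=0\quad(A\text{ admissible}).
\end{equation}
The set
\[
\mathcal Z=\{(u,\rho)\in\mathbb D\times\mathcal O:\ |\rho|=1,\ V^k\ell(u,\rho)=0\text{ for all }k\geq0\}
\]
contains $(0,\rho^0)$.

\textbf{Step 2: A most degenerate point.}
The \emph{support} of a point of $\mathcal Z$ is $\{i:\rho_i\neq0\}$.
Call a link of the support \emph{closed} if $\kappa=1$, and \emph{open} otherwise.
Among the points of $\mathcal Z$ with smallest support, choose a point $z_0$ with fewest open links.
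Let $A$ be its support, and translate $u$ so that $u=0$ at $z_0$.

Let $\mathcal Y\subset\mathcal Z$ be defined by the conditions $\sum u_i^2\leq\e$, $\rho_l=0$ for $l\notin A$, and $\rho_j=r_i\rho_i$ for the closed links of $z_0$.
By minimality, all points of $\mathcal Y$ have support $A$ and the same open links as $z_0$.
With $u=\e^{1/2}w$, each $V^k\ell$ is a polynomial in $\rho$ over the Tate algebra $\K\langle w\rangle$.
This polynomial ring is Noetherian, and the elements of $\K\langle w\rangle$ have the form required by the theorem quoted above.
Hence $\mathcal Y$ is definable, closed and bounded.

The integral curve of $V$ through a point of $\mathcal Y$ is given by power series in $s$ with coefficients of nonnegative valuation, so it is defined for $\val s>0$.
All $V^k\ell$ vanish along it, by Taylor's formula.
If the point satisfies $\sum u_i^2<\e$, then for small $|s|$ the curve stays in $\mathcal Y$, once $\rho$ is normalised to $|\rho|=1$.
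Here we use homogeneity in $\rho$ and the invariance of the conditions $\rho_l=0$ and $\kappa=1$.

\textbf{Step 3: There are no open links.}
Suppose that there are some, and consider the product
\[
\Phi=\prod_{(i,j)\text{ open}}|1-\kappa|^{-\sigma_j^-}\,|1-\kappa^{-1}|^{-\sigma_i^+}.
\]
It is positive, continuous and definable on $\mathcal Y$, and homogeneous of degree zero in $\rho$.
By \eqref{kappa},
\[
V\Phi/\Phi=\sum_{(i,j)\text{ open}}\big(|\rho_j|+|r_i\rho_i|\big).
\]
Some index $l$ has $|\rho_l|\geq1/n$.
It is joined by a possibly empty chain of closed links to an endpoint of an open link.
Since $\val r_i=0$, we conclude that $\val(V\Phi/\Phi)=0$ on $\mathcal Y$.

As $\Phi$ attains its maximum, there is an integer $q\geq1$ with $\Phi\leq\e^{-q}\Phi(z_0)$ on $\mathcal Y$.
Put $\chi=1-\sum u_i^2/\e$, and take a point of $\mathcal Y$ where $\Phi\chi^{4q}$ is largest.
Comparison with $z_0$ gives $\chi\geq\e^{1/4}$ there.
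By Step 2, $V(\Phi\chi^{4q})=0$ at this point.
But $|V\chi|=2|\sum u_i\rho_i|\leq2\e^{1/2}$, so $|V\Phi/\Phi|\leq8q\e^{1/4}$, a contradiction.

\textbf{Step 4: Conclusion.}
All links at $z_0$ are closed.
Since $\sgn\kappa=\sigma_i^+\sigma_j^-$, the set $A$ is admissible.
The bracket in \eqref{closed} vanishes along the integral curve through $z_0$, so all its $\partial_A$-derivatives vanish at $z_0$.
Thus $\val\partial_A^l(r_A-1)\geq1$ for all $l$, contrary to \eqref{hypK}.
\end{proof}

\begin{rem}[effectivity]\label{effective}
For given $n,m,N,M$, the assertion of Proposition~\ref{lower} is a first-order sentence about the ordered field $\R$.
By Tarski's theorem, suitable $N$ and $M$ can therefore be found by a search.

For $m=1$ they are explicit.
At $\e=0$, the $r_i$ are constant along $V$.
Steps 2--4, carried out over $\R$ on the simplex $|\rho|=1$ and with $\chi=1$, show that $\ell$ does not vanish identically on any nonzero trajectory in $\mathcal O$.
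The functions $\rho_1,\dots,\rho_n$ form a Pfaffian chain of degree two, so $\ell$ vanishes to order at most $2^{O(n^2)}$ by Gabrielov's multiplicity estimate \cite{Gab}.
By compactness, we may take $M=1$ and $N=2^{O(n^2)}$.
\end{rem}

\section{Slow Divergence Geometry}\label{sec:geom}

\paragraph{The depth function.}
Define $W$ along a slow-fast cycle $\Gamma$ by $dW=-\lambda\,d\tau$ on slow arcs and $dW=0$ on fast orbits.
The cycle is \emph{balanced} if the slow divergence integral $\int_\Gamma\lambda\,d\tau$ vanishes, that is, if $W$ is single-valued.
We then normalise $\min W=0$ and call $W$ the \emph{depth}.
A \emph{layer} is a fast orbit of $\Gamma$ from a repelling point to an attracting point.
The depth has a local minimum on each layer.

\begin{defn}
An \emph{$n$-layer canard cycle} is a balanced slow-fast cycle for which $\{W=0\}$ consists of $n$ layers together with their endpoints.
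\end{defn}

Layers of positive depth are allowed and are not counted.

\paragraph{The layer datum.}
Number the $n$ layers in cyclic order.
Let the $i$-th run from $p_i$ to $q_i$, and let $\Sigma_i$ be a transversal to it, oriented towards the exterior of $\Gamma$.
Extend $W$ along $C$ to neighbourhoods of $p_i$ and $q_i$.
The fast orbit through $y\in\Sigma_i$ runs from a point $p(y)$ to a point $q(y)$, and both
\[
u_i(y)=W(p(y))\qquad\text{and}\qquad v_i(y)=W(q(y))
\]
are local coordinates on $\Sigma_i$.
The layer datum of $\Gamma$ is
\[
\phi_i=v_i\circ u_i^{-1},\qquad \sigma_i^-=\sgn u_i',\qquad \sigma_i^+=\sgn v_i' .
\]
The signs record whether the corners of $\Gamma$ at $p_i$ and $q_i$ are convex or concave.
The \emph{multiplicity} of $\Gamma$ is that of this datum.

\section{Exact Perturbation Theory}

\subsection{Cycles of Finite Multiplicity}

\begin{thm}[\textbf{Main Finite Cyclicity Theorem}]\label{main}
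There is a computable function $B$, with $B(n,1)=2^{O(n^3)}$, such that every $n$-layer canard cycle $\Gamma$ of multiplicity $m<\infty$ satisfies
\[
\Cycl(\Gamma)\leq B(n,m).
\]
\end{thm}

\begin{rem}
Nothing is assumed about the contact points or about how the parameters unfold them.
The theorem does not cover cycles whose depth vanishes at a contact point, nor cycles through an attracting or repelling point where the slow flow vanishes.
\end{rem}

\subsubsection{Counting Solutions of Cyclic Systems}

We first treat the model \eqref{cyclic}, and then show that every perturbation reduces to it.
With $N,M$ from Proposition~\ref{lower}, put $D=N+1+m(M+2)$.

\begin{lem}[\textbf{Main Technical Lemma}]\label{technical}
Consider a sequence of cyclic systems with $\e\to0$ and arbitrary $\alpha_i$.
Suppose that their functions $\phi_i$ converge in $C^{D+1}$, near $0$, to the germs of a layer datum of multiplicity $m$.
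Then the number of distinct solutions that tend to $u=0$ is at most $2^{O(n^2)}D^{O(n)}$, with effective absolute constants.
\end{lem}

\begin{proof}
Take finitely many such solutions, and let $J$ be the smallest interval containing the corresponding fixed points of $P$.
The $h_i$ are monotone, so they are defined and positive on $J$, and $u_i=o(1)$ there.
By Rolle's theorem, it suffices to count the solutions of $P'=1$ in $J$.

We use the following observation twice; it follows by integration.
\begin{itemize}
\item[(S)] Let $h>0$ have nonvanishing derivative on a compact interval.
Suppose that $e^{-\eta}\leq\hat h'/h'\leq e^{\eta}$, and that $\hat h=h$ at the endpoint where $h$ is smallest.
Then $e^{-\eta}\leq\hat h/h\leq e^\eta$ on the whole interval.
\end{itemize}

\textbf{Step 1: Subdivision.}
We claim that for each $k\leq n$, the interval $J$ is a union of at most $3^{k-1}$ closed intervals with the following property.
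On each of them, there is an admissible set $A\subset\{1,\dots,k\}$ such that
\begin{equation}\label{straight}
\begin{aligned}
u_l&=\mathrm{const}+O(\e)&&\text{for $l\leq k$ with $l\notin A$,}\\
u_j&=\phi_i(u_i)+\mathrm{const}+O(\e)&&\text{for each link $(i,j)$ of $A$.}
\end{aligned}
\end{equation}
For $k=1$, take $A=\{1\}$.
Given such an interval for $k$, let $i=\max A$ and $H=L_i(h_i)$.
By \eqref{logder} and \eqref{straight}, we have $h_{k+1}'=e^{O(1)}cH'$ for a constant $c\neq0$.
By (S), $h_{k+1}=e^{O(1)}(cH+\alpha)$ for a constant $\alpha$.
As $H$ is monotone, the following cases give at most three subintervals.
\begin{itemize}
\item If $|cH|\leq|\alpha|/2$, then $u_{k+1}=\mathrm{const}+O(\e)$. Keep $A$.
\item If $|cH|\geq2|\alpha|$, then $c>0$ and $u_{k+1}=\phi_i(u_i)+\mathrm{const}+O(\e)$.
The sign of $c$ is $\sigma_i^+\sigma_{k+1}^-$, so $A\cup\{k+1\}$ is admissible. Take this set.
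\item Otherwise, $\phi_i(u_i)=\mathrm{const}+O(\e)$, and the same follows for all $u_l$ with $l\in A$. Take $\{k+1\}$.
\end{itemize}
This proves the claim.

\textbf{Step 2: Localisation.}
Take $k=n$.
On each interval from Step 1, summing \eqref{logder} gives
\[
\e\log|P'|=\tilde\phi_A(u_{i_1})-u_{i_1}+\mathrm{const}+O(\e).
\]
Here $\tilde\phi_A$ is the composition of the $\phi_i$ with $i\in A$, with the constants of \eqref{straight} inserted as translations.
These constants are $o(1)$.
So for some $j$ with $1\leq j\leq m$, the $j$-th derivative of $\tilde\phi_A-\mathrm{id}$ is bounded away from zero near $0$.
The set where this function is within $O(\e)$ of a given value then consists of at most $j$ intervals of length $O(\e^{1/j})$.
Hence all solutions of $P'=1$ lie in at most $3^{n-1}m$ compact intervals $J'$, on each of which every $u_i$ varies by $O(\e^{1/m})$.

\textbf{Step 3: Polynomial approximation.}
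Fix such an interval $J'$.
Let $\hat\phi_i$ be the Taylor polynomial of $\phi_i$ of degree $D$ at a point of $u_i(J')$.
By the choice of $D$, the derivatives of $\hat\phi_i-\phi_i$ of order at most $N+2$ are $O(\e^{M+2})$ within distance $O(\e^{1/m})$ of that point.

Define $\hat h_1=s$ and $\hat h_{i+1}=\hat\alpha_i+c_i\hat L_i(\hat h_i)$ using the $\hat\phi_i$, and choose each $\hat\alpha_i$ as in (S).
By induction on $i$, using \eqref{logder} and (S), both $\hat h_i'/h_i'$ and $\hat h_i/h_i$ are $1+O(\e^{M+1})$ on $J'$.
Regard $\ell=P''/P'$ and $\hat\ell=\hat P''/\hat P'$ as functions of $s$.
By \eqref{ell},
\begin{equation}\label{close}
\hat\rho_i=\rho_i\big(1+O(\e^{M+1})\big),\qquad
\hat\ell^{(k)}-\ell^{(k)}=O\big(\e^{M+1}|\rho|^{k+1}\big)\quad(k\leq N).
\end{equation}

\textbf{Step 4: Counting.}
For $k\leq N$, let
\[
E_k=\big\{s\in J':|\hat\ell^{(k)}|\geq\tfrac12\e^M|\hat\rho|^{k+1}\big\}.
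\]
The conditions \eqref{hyp} hold on $J$ with a fixed $\Lambda$.
So by Proposition~\ref{lower} and \eqref{close}, the sets $E_k$ cover $J'$, and $\ell^{(k)}\neq0$ on $E_k$.
By Rolle's theorem, $\ell$ has at most $k$ zeros on each component of $E_k$.

The $3n$ functions $1/\hat h_i$, $\log\hat h_i$ and $\hat L_i(\hat h_i)$ form a Pfaffian chain of degree $O(nD)$.
After squaring and clearing denominators, $E_k$ is given by one polynomial inequality of degree $O(nD^2)$ in these functions.
By Khovanskii's theorem \cite{Kho}, it has at most $2^{O(n^2)}D^{O(n)}$ components, whatever the coefficients.
This bounds the number of zeros of $P''$ in $J'$, and hence the number of solutions of $P'=1$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}

\begin{prop}[\textbf{reduction to a cyclic system}]\label{reduction}
Let $\Gamma$ be an $n$-layer canard cycle, let $\gamma_\nu$ be periodic orbits of a perturbation that converge to $\Gamma$, and let $K\geq1$.
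Along a subsequence, there are coordinates $u_{i,\nu}\to u_i$ on $\Sigma_i$, functions $\phi_{i,\nu}\to\phi_i$, both converging in $C^K$ on a fixed small interval, and constants with $|\alpha_i|\leq e^{o(1/\e)}$, such that the transition from $\Sigma_i$ to $\Sigma_{i+1}$ is given on this interval by \eqref{cyclic}.
\end{prop}

\begin{proof}
\textbf{Step 1: The corners.}
Fix $k\geq K+2$.
A subsequence of $(F_\nu,Z_\nu,Q_\nu)$ lies in a smooth one-parameter family, so Takens's normal form applies \cite{Tak,DDR}.
It gives coordinates $(\xi,\eta)$ near $q_i$, converging in $C^k$, in which $X_\nu$ is a positive multiple of $-\xi\partial_\xi+\e\partial_\eta$.
Near $p_i$, the same holds for $-X_\nu$.
In the limit, $d\eta=dW$ on $C$.
We normalise so that $\eta=W$ there and the layer lies in $\xi>0$.

Let $S_i^+$ and $S_i^-$ be the transversals $\{\eta=d\}$ near $q_i$ and $p_i$ respectively.
Take $d>0$ so small that $W\geq d$ on the part of $\Gamma$ from $S_i^+$ to $S_{i+1}^-$.
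The function $\xi e^{\eta/\e}$ is a first integral in each chart.
So the orbit through a point of $\Sigma_i$ meets $S_i^+$ and $S_i^-$ at
\begin{equation}\label{hit}
\xi=e^{(v_{i,\nu}-d)/\e}\qquad\text{and}\qquad\xi=e^{(u_{i,\nu}-d)/\e},
\end{equation}
where $v_{i,\nu}\to v_i$ and $u_{i,\nu}\to u_i$ in $C^k$.
Shrink $\Sigma_i$ so that these functions are smaller than $d/2$ in absolute value.

\textbf{Step 2: Short transitions.}
Fix a small $\theta>0$.
Near a contact point, nilpotency gives a constant norm in which $\|DX_\nu\|\leq\theta$.
Cut $\Gamma$ by finitely many transversals $T_0=S_i^+,T_1,\dots,T_l=S_{i+1}^-$, so that each piece of $\gamma_\nu$ between them either lies in such a neighbourhood or has duration at most $\theta/\e$.
The normal component of $X_\nu$ on each $T_j$ is at least a constant times $\e$.

Let $R_j:T_{j-1}\to T_j$ be the transition map, and let $b_j$ be its derivative at $\gamma_\nu$.
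The period of $\gamma_\nu$ is $O(1/\e)$.
So by Gronwall's inequality, $R_j$ is defined within distance $e^{-C\theta/\e}$ of $\gamma_\nu$, and
\begin{equation}\label{gronwall}
\|R_j\|_{C^k}+|b_j|^{-1}\leq e^{C\theta/\e}
\end{equation}
for large $\nu$, with $C$ independent of $\theta$.
Moreover, Liouville's formula gives
\begin{equation}\label{liouville}
\e\log|b_j|=\e\int\operatorname{div}X_\nu\,dt+o(1)\longrightarrow W(T_{j-1})-W(T_j).
\end{equation}
To see the limit, note that $\e\,dt=dy/g$ near attracting and repelling points, and that compact parts of fast orbits take bounded time.
Near contact points, the divergence is arbitrarily small and the time is $O(1/\e)$.

\textbf{Step 3: The composite transition is almost affine.}
Centre the coordinate on $T_j$ at $\gamma_\nu$, and divide it by $e^{-d/(2\e)}b_1\cdots b_j$.
Since $W(T_j)\geq W(T_0)$, this scale is at most $e^{(-d/2+o(1))/\e}$ in absolute value, by \eqref{liouville}.
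Take $\theta$ small compared with $d$.
Then \eqref{gronwall} shows that each rescaled $R_j$ is $\mathrm{id}+O(e^{-d/(4\e)})$ in $C^k$ on bounded sets.
The same then holds for $R=R_l\circ\dots\circ R_1$.
With $b=b_1\cdots b_l$, we obtain
\[
R(\xi)=R(0)+b\,\xi\,\big(1+\omega(\xi e^{d/(2\e)})\big),\qquad \|\omega\|_{C^{k-1}[-1,1]}=O(e^{-d/(4\e)}),
\]
and $\e\log|b|\to0$ by \eqref{liouville}.

Substitute \eqref{hit}, and absorb $\e\log|b|+\e\log(1+\omega)$ into $v_{i,\nu}$.
This correction tends to zero in $C^K$.
We get \eqref{cyclic} with $\phi_{i,\nu}=v_{i,\nu}\circ u_{i,\nu}^{-1}$, $\alpha_i=e^{d/\e}R(0)$ and $c_i=\sgn b$.
The flow preserves the orientation of the transversals $\Sigma_i$, so $c_i=\sigma_i^+\sigma_{i+1}^-$.
Evaluating \eqref{cyclic} on $\gamma_\nu$ gives the bound on $\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given distinct limit cycles converging to $\Gamma$, apply Proposition~\ref{reduction} to one of them with $K=D+1$.
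Each of them crosses every $S_i^\pm$ exactly once.
They therefore give distinct solutions of \eqref{cyclic} that tend to $0$.
Now apply Lemma~\ref{technical} and Remark~\ref{effective}.
\end{proof}

\subsection{Cycles of Infinite Multiplicity}

\begin{thm}[\textbf{sharpness of the criterion}]\label{converse}
Let $\Gamma$ be an $n$-layer canard cycle with $m=\infty$.
If some perturbation has periodic orbits converging to $\Gamma$, then $\Cycl(\Gamma)=\infty$.
\end{thm}

\begin{proof}
Fix $k$, and apply Proposition~\ref{reduction} with $K$ much larger than $k$.
We can modify the resulting cyclic system in two ways.

First, a $C^k$-small change of $X_\nu$ in a flow box just after $\Sigma_i$ replaces $\phi_{i,\nu}$, near $0$, by any prescribed function $\psi_i$ that is $C^{k+1}$-close to $\phi_i$.
As $F\neq0$ there, this change can be absorbed into $Z_\nu$.

Second, in the chart at $p_{i+1}$, add a term $a\,\omega(\eta)\partial_\xi$ to the normal form near $\xi=0$.
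Here $\omega\geq0$ is a bump function supported in $3d/4<\eta<d$.
This adds $a\e^{-1}\int\omega\,e^{\eta/\e}d\eta$ to $\alpha_i$.
So any value with $|\alpha_i|\leq e^{d/(2\e)}$ is reached by an exponentially small change of $Q_\nu$.

Let $A$ be an admissible set with $\phi_A-\mathrm{id}$ flat, and let $b>0$ be small.
For $j\notin A$, put $\psi_j(u)=b+\phi_j(u-b)$ and $z_j=e^{b/\e}$.
For $j\in A$, put $z_j=0$, and put $\psi_j=\phi_j$ unless $j=i_1$.
By flatness, we can choose $\psi_{i_1}$ arbitrarily $C^{k+1}$-close to $\phi_{i_1}$ so that $\psi_A-\mathrm{id}$ changes sign $k$ times on a small interval $I\ni0$.
We arrange that $I$ and its images under the partial compositions of $\psi_A$ lie in $(-b/2,b/2)$.
Finally, take $\alpha_j=z_{j+1}-c_jz_j$.
The system becomes
\[
h_{j+1}-z_{j+1}=c_j\big(L_j(h_j)-z_j\big).
\]

For $j\notin A$ and $h_j/z_j\to1$, the right-hand side is $c_j\big(\phi_j'(0)+o(1)\big)(h_j-z_j)$.
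So for cyclically consecutive $i,j\in A$ and $u_{i_1}\in I$, the ratio $h_j/L_i(h_i)$ tends to a nonzero constant.
Its sign is $\sigma_i^+\sigma_j^-=1$.
Hence the return map, in the coordinate $u_{i_1}$, converges uniformly on $I$ to $\psi_A$, and it has at least $k$ fixed points for large $\nu$.

By Sard's theorem, a small translation of the argument of $\psi_{i_1}$ gives $k$ hyperbolic fixed points.
These persist when the modified data are approximated by smooth ones.
The resulting limit cycles lie within $O(b)+o(1)$ of $\Gamma$, and their periods differ from that of $\gamma_\nu$ by $(O(b)+o(1))/\e$.
Now let $k\to\infty$, choosing $b$ small and $\nu$ large at each stage.
\end{proof}

\subsection{Analytic Families}

Let $f,g$ in \eqref{sf} be real-analytic in $(x,y,\mu)$, where $\mu$ is a finite-dimensional parameter whose first coordinate is $\e$.
Suppose that at $\mu=0$ the origin is a turning point.
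Suppose also that for each $y\in(0,y_2]$, a fast orbit at height $y$ joins a repelling point $p(y)$ to an attracting point $q(y)$, with $g(q(y))<0<g(p(y))$.
These points are to depend continuously on $y$ and tend to the origin as $y\to0$.
The fast orbit at height $y$ and the two slow arcs below it form a \emph{canard cycle without head} $\Gamma_y$.

\begin{thm}[\textbf{analytic finite cyclicity}]\label{analytic}
The number of limit cycles sufficiently Hausdorff-close to $\Gamma_{y_2}$ is bounded, uniformly for all sufficiently small $\mu$ with $\e>0$.
\end{thm}

By \cite[Theorem 4]{Huz}, the family is analytically equivalent near the origin to a Liénard family $\dot{\mathsf x}=\mathsf y-a(\mathsf x,\mu)$, $\dot{\mathsf y}=\e\,b(\mathsf x,\mu)$.
At a turning point, $b$ has a simple zero with negative slope.
Replace $\mathsf x$ by the coordinate in which $-\int b\,d\mathsf x$ becomes $\mathsf x^2/2$, and rescale time.
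We obtain
\begin{equation}\label{lienard}
\dot{\mathsf x}=\mathsf y-a(\mathsf x,\mu),\qquad \dot{\mathsf y}=-\e\,\mathsf x,\qquad a(0,\mu)=0,
\end{equation}
and we may assume that $a(\cdot,0)$ has a strict minimum at $0$.

Let $a_{\rm odd}$ be the odd part of $a$ in $\mathsf x$.
Choose finitely many of its Taylor coefficients that generate the ideal of all of them, and let $\Delta(\mu)$ be the largest of their moduli.
On a small disc, $\|a_{\rm odd}\|$ is comparable to $\Delta$ for all small complex $\mu$.
When $\Delta=0$, the system \eqref{lienard} is reversible under $\mathsf x\mapsto-\mathsf x$.

Take $y_1<y_2$ so small that $\Gamma_{y_1}$ lies well inside this chart.
Let $S^\pm=\{\mathsf y=\mathsf y_0,\ \pm\mathsf x>0\}$, with coordinate $|\mathsf x|$, where $\mathsf y_0>0$ is below the top of $\Gamma_{y_1}$.
Let $\Sigma$ be an analytic transversal to the fast orbits of heights $y\in[y_1,y_2]$.
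Let $\Pi_+:\Sigma\to S^+$ and $\Pi_-:\Sigma\to S^-$ be the forward and backward transition maps.
The following standard fact is proved in Appendix~\ref{app2}.

\begin{lem}\label{expansion}
There is a connected complex neighbourhood $\Omega$ of $[y_1,y_2]$ such that $\Pi_\pm$ are holomorphic for $y\in\Omega$ and small complex $\mu$ with $|\arg\e|$ small.
For every $k$, the function $\e\log(\e\Pi_\pm')$ differs by $O(\e^k)$ from a function holomorphic near $\overline\Omega\times\{\mu=0\}$.
At $\e=0$, the latter is the slow divergence integral of the passage, with time reversed for $\Pi_-$.
Near $y_1$, the same holds with the function $a$ as an independent parameter.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Suppose that along a sequence $\mu_\nu\to0$, an unbounded number of limit cycles tends to $\Gamma_{y_2}$.
Let $\gamma_\nu$ be one of them, and put
\[
\Psi=\e\,\partial_y\log(\Pi_+'/\Pi_-').
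\]

\textbf{Step 1: The turning point.}
By Lemma~\ref{expansion}, $|\Pi_+'|\leq e^{-d/\e}$ on a small disc about $y_2$, with $d>0$ independent of $\mathsf y_0$.
Let $R:S^+\to S^-$ be the transition along $\gamma_\nu$.
If $\mathsf y_0$ is small enough, then Lemma~\ref{period} and Gronwall's inequality, used as in \eqref{gronwall}, show that $R$ is holomorphic within distance $e^{-d/(3\e)}$ of $\gamma_\nu$, with $|R''/R'|\leq e^{d/(3\e)}$.
This remains true if $a$ is changed by a holomorphic function of norm at most $e^{-d/(3\e)}$.

If $\|a_{\rm odd}\|$ is at most half this size, we multiply $a_{\rm odd}$ by a complex factor.
When the factor is zero, $R=\mathrm{id}$ by reversibility.
The Schwarz lemma then gives $|R''/R'|\leq C\Delta e^{2d/(3\e)}$, and this bound is trivial for larger $\|a_{\rm odd}\|$.
Therefore, near $y_2$,
\begin{equation}\label{theta}
\e\,\partial_y\log\big((R\circ\Pi_+)'/\Pi_-'\big)=\Psi+o(\Delta).
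\end{equation}
The limit cycles are isolated solutions of $R\circ\Pi_+=\Pi_-$.
If $\Delta(\mu_\nu)=0$, then $R=\mathrm{id}$, and $\Pi_+=\Pi_-$ near $y_1$ and hence on $\Omega$.
No solution would be isolated, so $\Delta(\mu_\nu)\neq0$.

\textbf{Step 2: The size of $\Psi$ near $y_1$.}
The form $\Psi\,dy$ does not depend on the choice of $\Sigma$, so near $y_1$ we may compute it on $\{\mathsf x=0\}$.
There $\Psi$ is bounded and holomorphic in $a$, and vanishes when $a$ is even.
Hence
\begin{equation}\label{upper}
|\Psi|\leq C\Delta
\end{equation}
on a disc $\Omega_1$ about $y_1$, for all the complex $\mu$ in Lemma~\ref{expansion}.

Let $\mathsf x_-<0<\mathsf x_+$ be the solutions of $a(\mathsf x)=\mathsf y$, and put $\omega_\pm=\mathsf x_\pm^2/2$.
At $\e=0$, we have $\Psi=1/\omega_-'-1/\omega_+'$.
If $\Delta(0)\neq0$, this function is not identically zero at $\mu=0$.
Otherwise $\omega_+-\omega_-$ would be constant, hence zero, and $a(\cdot,0)$ would be even.

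If $\Delta(0)=0$, pass to a subsequence along which $a_{\rm odd}/\Delta\to a_*\neq0$.
Then $\Psi/\Delta$ tends to the first variation of $1/\omega_-'-1/\omega_+'$ in the direction $a_*$.
The variation of $\omega_+-\omega_-$ is $-2\mathsf x\,a_*(\mathsf x)/a'(\mathsf x,0)$, evaluated at $\mathsf x_+$.
This is a nonzero odd meromorphic function, so it is not constant.
In both cases, $\Psi/\Delta$ has a limit on $\Omega_1$ that is not identically zero.

\textbf{Step 3: Propagation to $y_2$.}
We show that, along a subsequence, \eqref{upper} holds on compact subsets of $\Omega$.
By resolution of singularities \cite[Theorem 4.4 and Lemma 4.7]{BM}, we may write $\mu_\nu=\pi(w_\nu)$, where $\pi$ is real-analytic, $w_\nu\to0$, and in coordinates $w=(w',w'')$,
\[
\e=(w'')^{e}\cdot\text{unit},\qquad \Delta\asymp|(w')^{b'}(w'')^{b''}| .
\]
Here $w''$ consists of exactly those coordinates that divide $\e$.
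We may assume that all $w_\nu''$ lie in one open orthant.
For small $w''$ in this orthant and small \emph{complex} $w'$, the argument of $\e$ is small, so $\Psi$ is holomorphic in $(y,w')$.
By \eqref{upper}, it is divisible by $(w')^{b'}$ for $y\in\Omega_1$, and hence for all $y\in\Omega$.

Choose $k$ with $ke\geq b''$, and write $\Psi=\Psi_k+O(\e^k)$ with $\Psi_k$ holomorphic near $w=0$.
Let $\mathcal D$ be the operator that discards the Taylor terms in $w'$ not divisible by $(w')^{b'}$ and divides the rest by this monomial.
It is bounded in the supremum norm on a polydisc.
Thus, on compact subsets of $\Omega$,
\[
\Psi/(w')^{b'}=\mathcal D\Psi_k+O\big(|(w'')^{b''}|\big).
\]
By \eqref{upper}, the holomorphic function $\mathcal D\Psi_k$ is $O(|(w'')^{b''}|)$ for $y\in\Omega_1$ and $w''$ in the orthant.
It is therefore divisible by $(w'')^{b''}$ for $y\in\Omega_1$, and hence for all $y\in\Omega$.
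This proves the claim.

\textbf{Step 4: Counting.}
By Montel's theorem and Step 2, a subsequence of $\Psi/\Delta$ converges on $\Omega$ to a holomorphic function that is not identically zero.
By Hurwitz's theorem, the function \eqref{theta} has boundedly many zeros near $y_2$.
Two applications of Rolle's theorem now bound the number of solutions of $R\circ\Pi_+=\Pi_-$, a contradiction.
\end{proof}

\section{Examples and Applications}

\subsection{A Liénard System with $n$ Layers}

Let $a$ be a Morse polynomial with $n$ minima that tends to $+\infty$ at both ends, and let $G>0$ be smooth.
Consider
\[
\dot x=y-a(x),\qquad \dot y=-\e\,a'(x)G(x).
\]
The minima of $a$ are turning points, the slow flow is $dx/d\tau=-G$, and $dW=-dy/G$.
Let $\Gamma$ pass through the minima from right to left, cross under each of the $n-1$ maxima along a fast orbit, and return along a fast orbit above them all.
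By adjusting $G$ inside the slow arcs, we can give all $n$ layers depth zero.

The lower layers have $\sigma_i^\pm=1$, and the upper one has $\sigma_i^\pm=-1$.
So the admissible sets are the upper layer alone and all nonempty sets of lower layers.
Since $\phi_i'(0)=G(p_i)/G(q_i)$, we have $m=1$ exactly when
\[
\prod_{i\in A}G(p_i)\neq\prod_{i\in A}G(q_i)
\]
for all these sets $A$.
In that case $\Cycl(\Gamma)\leq2^{O(n^3)}$.

The germs of $G$ at the corners are arbitrary, so every pair $(n,m)$ occurs.
For $n\geq2$, one can also have $m=\infty$ while $\prod_{i=1}^n\phi_i'(0)\neq1$.
Thus the composition over all layers does not by itself determine the multiplicity.

\subsection{Analytic Systems}

If $F,Z,Q$ are analytic, then so are the $\phi_i$, and Theorems~\ref{main} and~\ref{converse} take the following form.

\begin{cor}
Let $\Gamma$ be an $n$-layer canard cycle of an analytic slow-fast system, and suppose that periodic orbits of some perturbation converge to it.
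Then $\Gamma$ has finite cyclicity under all smooth perturbations if and only if no admissible composition $\phi_A$ is the identity.
\end{cor}

When some admissible $\phi_A$ is the identity, Roussarie's finite cyclicity conjecture \cite{Rou} still predicts a bound within each analytic family.
We have proved this only for the cycles of Theorem~\ref{analytic}.

\appendix
\section{Supplementary Proofs}

\subsection{Proof of Lemma~\ref{period}}\label{app1}

Cover $\Gamma$ by finitely many boxes with coordinates as in \eqref{sf}.
If $f\neq0$ in a box, each vertical segment is crossed at most once, so the time spent there is $O(1)$.
If $g\neq0$, the horizontal segments likewise give $O(1/\e)$.

Near a turning point, take $-g$ as the new coordinate $x$.
By the implicit function theorem and a bounded change of time, the system becomes $\dot x=y-a(x)$, $\dot y=-\e Ux$, with $U=U(x,y)>0$ and $a_1:=a'(0)\to0$.
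With $z=y-a(x)$, it reads
\[
\dot x=z,\qquad \dot z=-\e Ux-a'(x)z .
\]
Each value of $x$ is taken at most once in $z>0$ and at most once in $z<0$.
So $\int|z|\,dt=O(1)$, and for fixed $c>0$ the time spent in $|z|\geq c\e$ is $O(1/\e)$.

Put $x_*=\eta\max(|a_1|,\e)$, choosing first $\eta$ and then $c$ small.
Where $|z|\leq c\e$ and $|x|\geq x_*$, we have $|\dot z|\geq\frac12\e U|x|$.
The segments $z=\mathrm{const}$ are transversals there, so the time spent is $O(1/x_*)=O(1/\e)$.
It remains to treat the rectangle $\mathcal R=\{|x|\leq x_*,\ |z|\leq c\e\}$.

Suppose first that $a_1^2\leq\frac14\e\min U$.
Then $a'(x)^2\leq\e U$ in $\mathcal R$, so the point $(\sqrt\e\,x,z)$ rotates with angular speed at least a constant times $\sqrt\e$.
Rays from the origin are transversals, and the time spent in $\mathcal R$ is $O(\e^{-1/2})$.

Otherwise, we may assume that $a_1>0$, by reversing time if necessary.
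Let $U_0$ be the value of $U$ at $x=z=0$, and put $E=z^2+\e U_0x^2$.
For a small fixed $\eta_1$, we have $a'>0$ and $U=U_0+o(1)$ in the region $E\leq E_1:=\e U_0\eta_1^2a_1^2$.
There
\[
\dot E=-2a'z^2-2\e(U-U_0)xz\leq o(\e a_1)\,|\dot x| .
\]
The variation of $x$ in this region during one period is $O(a_1)$, so $E$ can increase only by $o(E_1)$.
If $\eta$ and $c$ are small compared with $\eta_1$, then $E\leq E_1/2$ on $\mathcal R$.
A periodic orbit meeting $\mathcal R$ would thus stay in $\{E\leq E_1\}$, which shrinks to a point.
So our orbits avoid $\mathcal R$. \qed

\subsection{Proof of Lemma~\ref{expansion}}\label{app2}

We treat $\Pi_+$; the map $\Pi_-$ is handled by reversing time.
Near the attracting arc, the orbits solve $\e\,dx/dy=f/g$.
At $\e=0$, the field $(f/g)\partial_x$ has a simple zero in each fibre, so it is linear in a holomorphic coordinate $\xi$ on a fixed disc.
The operator $\xi\partial_\xi-1$ can be inverted on this disc on all functions with no linear term.
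Finitely many holomorphic near-identity changes of $\xi$ therefore give
\[
\e\,d\xi/dy=\lambda_k(y,\mu)\,\xi+\e^k\,r(\xi,y,\mu),
\]
with $\lambda_k,r$ holomorphic and $\lambda_k(y,0)>0$ for real $y$.

The orbit from the point of height $y$ on $\Sigma$ reaches $\xi=\xi_0\neq0$ in bounded time, at a height $\bar y=y+O(\e)$ that is holomorphic in $(y,\mu)$.
At $\e=0$, both $y$ and $\mathsf y$ are first integrals, so $S^+$ has the form $y=y_0(\mu)+O(\e)$.
Integrate along the straight segment from $\bar y$ to $y_0$.
If $\Omega$ is thin and $|\arg\e|$ is small, then $\operatorname{Re}(\lambda_k\,dy/\e)\leq-c\,|dy/\e|$ on this segment, so the solution stays in the disc.
By the variational equation, its final value $\xi_1$ satisfies
\[
\e\,\xi_1'(y)=-\bar y'\,\big(\lambda_k\xi_0+\e^kr\big)\Big|_{\bar y}\;
\exp\Big(\frac1\e\int_{\bar y}^{y_0}\big(\lambda_k+\e^k\partial_\xi r\big)\,dy\Big).
\]
Hence $\e\log(\e\xi_1')$ has the asserted form, and also $\xi_1=O(\e^k)$.
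The last transition, from $\{y=y_0\}$ to $S^+$, is regular in the variable $(y-y_0)/\e$.
It is thus a local diffeomorphism depending holomorphically on $\mu$, and composing with it preserves this form.
All the estimates are uniform when $a$ is treated as an independent parameter. \qed

\end{document}
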